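\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\uc}{\underline{c}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ur}{\underline{r}}
\newcommand{\ov}{\overline{v}}
\newcommand{\oV}{\overline{V}}
\newcommand{\vref}{v_{\rm ref}}
\newcommand{\Rref}{R_{\rm ref}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\boldsymbol{\Phi}}
\newcommand{\tbW}{\widetilde{\mathbf{W}}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb{D}_0}
\newcommand{\Dr}{\mathbb{D}}
\newcommand{\Lp}[1]{\mathbf{L^{#1}}}
\newcommand{\Lloc}{\mathbf{L^{1}_{loc}}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Ck}[1]{\mathbf{C^{#1}}}
\newcommand{\Cc}{\mathbf{C_c^{\infty}}}
\newcommand{\TV}{{\rm TV}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\geq}{\geqslant}
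\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of existence and uniqueness for a $2\times2$ system\\
of conservation laws with discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chiarello, Fagioli and Rosini on global existence and uniqueness of entropy solutions, for data of arbitrary total variation, to a non-symmetric Keyfitz-Kranzer system with logarithmic pressure and a discontinuous coefficient.
In suitable variables the system splits into a scalar conservation law with monotone flux and a linear transport equation.
The former is solved by the upwind scheme, the latter by a change of variables.
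No Riemann solver, wave-front tracking or interaction estimate is needed.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem for the $2\times2$ system
\begin{align}
\label{e:sys}
&\partial_t \bU + \partial_x\left( c(x)\, V\left(\frac{q}{\rho}-p(\rho)\right) \bU \right) = \mathbf{0},&
&\bU(0,x)=\bU_o(x),
\end{align}
where $\bU=(\rho,q)$, the pressure $p$ is logarithmic and the coefficient $c$ is piecewise constant.
It is a Temple system \cite{Temple}, and it extends the Aw-Rascle-Zhang (ARZ) traffic model \cite{AwRascle, Zhang} to roads whose features change abruptly.

Chiarello, Fagioli and Rosini \cite{CFR} proved that \eqref{e:sys} has a unique entropy solution for large $\BV$ data.
They design a Riemann solver for the jumps of $c$, run a wave-front tracking algorithm, examine each type of interaction to control the total variation and the number of fronts, and estimate the entropy produced by each type of front.
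For uniqueness they combine the doubling of variables \cite{Kruzhkov} with a theorem of Gusev \cite{Gusev}.
We know of no other proof.
Among later results, \cite{CFPR} allows more general pressures, but gives weak solutions for data of small total variation, while \cite{CGM} obtains existence and uniqueness for a wide class of traffic models whose flux does not depend on $x$.

The aim of the present paper is a simpler proof of the theorem of \cite{CFR}.
Let $w=q/\rho$ and $v=w-p(\rho)$ be the Riemann invariants.
For a suitable exponential $r$ of $v$, the system becomes
\begin{align}
\label{e:split}
&\partial_t r+\partial_x s=0,&
&r\,\partial_t w+s\,\partial_x w=0,&
&s=c(x)\,g(r),
\end{align}
with $g$ decreasing.
The first equation does not involve $w$.
If it is discretised by the upwind scheme, then each new value of $s$ lies between two consecutive old values.
This single fact gives the invariant domain and the total variation bound, and the jumps of $c$ require no special treatment.
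The first equation also provides a function $H$ with $\partial_xH=r$ and $\partial_tH=-s$.
In the variables $(t,H)$ the second equation reads $\partial_tw=0$, which gives existence, uniqueness and the bounds for $w$ at once.
Besides basic real analysis, the only result we quote is Helly's theorem.

The individual tools are known.
The splitting into a scalar law and a transport equation is classical for symmetric Keyfitz-Kranzer systems \cite{ABD, Freistuhler, Panov2000} and for chromatography \cite{ACFS}; see \cite{KoleyRisebro} for difference schemes, and \cite{Sylla} for a related approach to an ARZ-type model.
For scalar laws with discontinuous flux we refer to \cite{AudussePerthame, BaitiJenssen}, and for their approximation to \cite{BadwaikRuf, GJT, Towers}.
Our two discrete estimates adapt the arguments of Harten \cite{Harten} and of Crandall and Majda \cite{CrandallMajda}.
The passage to $(t,H)$ is the Euler-Lagrange transformation of Wagner \cite{Wagner}, and such a potential underlies the one-dimensional transport theory of \cite{Gusev, Panov2008}.
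The coordinate $s$ and the entropy condition come from \cite{CFR}.
So does the stability argument of Section~\ref{s:stab}, in which the variable $r$ already occurs, and which we only shorten.
What we add is the use of \eqref{e:split} to construct the solution.
This replaces the whole Riemann and front tracking analysis of \cite[Sections~3 and~5]{CFR}, as well as the appeal to \cite{Gusev}.

Section~\ref{s:sys} introduces the variables and states Theorems~\ref{t:stab} and~\ref{t:main}.
Their proofs occupy Sections~\ref{s:stab} and~\ref{s:proof}.

\section{The system and notation}
\label{s:sys}

Fix constants $\vref,\Rref,\ov>0$ and $\uw<0$, and let $p(\rho)\doteq\vref\ln(\rho/\Rref)$.
The function $c\colon\R\to(0,+\infty)$ is right-continuous and piecewise constant, with finitely many jumps $\xi_1<\dots<\xi_{I_c}$.
We write $[f]_i\doteq f(\xi_i^+)-f(\xi_i^-)$.
The function $V\colon[0,\ov]\to[0,+\infty)$ is $\Ck2$ and
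\begin{align}
\label{e:V}
&V(0)=0,&
&V<\vref\,V',&
&V'>0,&
&V'>\vref\,V''.
\end{align}
With $w\doteq q/\rho$ and $v\doteq w-p(\rho)$, the states range over
\[
\calU\doteq\left\{(\rho,q)\in(0,\Rref]\times(-\infty,0] : v\in[0,\ov],\ w\in[\uw,0]\right\}.
\]

Let $\ur\doteq e^{-\ov/\vref}$ and $J\doteq[\ur,1]$, and define
\begin{align*}
&r\doteq e^{-v/\vref}\in J,&
&g(r)\doteq r\,V(-\vref\ln r),&
&s\doteq c\,g(r),&
&\bP(w)\doteq\Rref\,e^{w/\vref}\,(1,w).
\end{align*}
Since $\rho=\Rref\,e^{(w-v)/\vref}$, both the state and the flux factorise:
\begin{align}
\label{e:factor}
&\bU=r\,\bP(w),&
&c\,V(v)\,\bU=s\,\bP(w).
\end{align}
The map $(r,w)\mapsto r\,\bP(w)$ is a diffeomorphism of $(0,+\infty)\times\R$, hence it is bi-Lipschitz from the compact set $J\times[\uw,0]$ onto $\calU$.
Note that
\begin{equation}
\label{e:indep}
\bP(w_-)\hbox{ and }\bP(w_+)\hbox{ are linearly independent whenever }w_-\neq w_+.
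\end{equation}
By \eqref{e:V} we have
\begin{align*}
&g(1)=0,&
&g'(r)=V(v)-\vref\,V'(v)<0,&
&g''(r)=-\frac{\vref}{r}\left(V'(v)-\vref\,V''(v)\right)<0.
\end{align*}
Thus $g$ is a decreasing bi-Lipschitz map of $J$ onto $[0,g(\ur)]$, and
\begin{equation}
\label{e:Lambda}
-\Lambda\leq c\,g'<0,\qquad\hbox{where }\Lambda\doteq\vref\,V'(0)\,\max c.
\end{equation}

\subsection{Properties of the system}
\label{s:prop}

Freeze the value of $c$ and let $f\doteq s\,\bP(w)$ be the flux.
By \eqref{e:factor} we have $\partial_rf=c\,g'(r)\,\partial_r\bU$ and $\partial_wf=(s/r)\,\partial_w\bU$.
Hence $\partial_r\bU$ and $\partial_w\bU$ are eigenvectors of $D_\bU f$, with eigenvalues
\[
\lambda_1=c\,g'(r)<0\leq\lambda_2=s/r=c\,V(v),
\]
and the system is strictly hyperbolic in $\calU$.
The first field is genuinely non-linear because $g''<0$, and the second is linearly degenerate because $\partial_w\lambda_2=0$.

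The Rankine-Hugoniot condition for two distinct states and a speed $\sigma$ is
\[
(s_+-\sigma\,r_+)\,\bP(w_+)=(s_--\sigma\,r_-)\,\bP(w_-).
\]
If $w_+=w_-$, it holds with $\sigma=(s_+-s_-)/(r_+-r_-)$.
Otherwise, by \eqref{e:indep}, it amounts to $\sigma=c\,V(v_+)=c\,V(v_-)$, so that $r_+=r_-$ and the jump is a $2$-contact discontinuity.
Therefore the $1$-shock curves are the segments $\{w=\hbox{constant}\}$, which are also the integral curves of $\partial_r\bU$.
Shock and rarefaction curves of the genuinely non-linear field thus coincide, that is, the system is of Temple type.

\subsection{Main result}

Let $\D\doteq[0,+\infty)\times\R$ and $\Dr\doteq(0,+\infty)\times\R$.
The quantities $r,s,w$ attached to $\bU_o$ are denoted by $r_o,s_o,w_o$.
In the notation of \cite{CFR} one has $S(v)=g(r)$, $\tilde s(\bU,c)=s$ and
\[\tbW(\bU,c)\doteq(s,w).\]
The following is \cite[Definitions~6 and~8]{CFR}, written by means of \eqref{e:factor} and with $k=e^{-\kappa/\vref}$ in place of the parameter $\kappa\in[0,\ov]$.

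\begin{definition}
\label{d:sol}
Given $\bU_o\in\BV(\R;\calU)$, we call
\[\bU\in\Lp\infty((0,+\infty);\BV(\R;\calU))\cap\Ck0([0,+\infty);\Lloc(\R;\calU))\]
an entropy solution of \eqref{e:sys} if, for all $\varphi\in\Cc(\D;\R)$,
\begin{equation}
\label{e:weak}
\iint_{\D}\left(r\,\partial_t\varphi+s\,\partial_x\varphi\right)\bP(w)\dd x\dd t
+\int_\R r_o\,\bP(w_o)\,\varphi(0,x)\dd x=\mathbf{0},
\end{equation}
and if, whenever $\varphi\geq0$ and $k\in J$,
\begin{multline}
\label{e:entro}
\iint_{\D}\bigl(|r-k|\,\partial_t\varphi-c\,|g(r)-g(k)|\,\partial_x\varphi\bigr)\dd x\dd t
+\int_\R|r_o-k|\,\varphi(0,x)\dd x
\\
+g(k)\sum_{i=1}^{I_c}\bigl|[c]_i\bigr|\int_0^{+\infty}\varphi(t,\xi_i)\dd t\geq0.
\end{multline}
\end{definition}

Cutting off $\varphi$ near $t=0$ and using the continuity in time, one sees that \eqref{e:weak} forces $\bU(0)=\bU_o$.
For the same reason, if $r(0)=r_o$, then it is enough to check \eqref{e:entro} for $\varphi$ supported in $\Dr$.

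The next two statements are \cite[Theorems~9 and~10]{CFR}.

\begin{theorem}
\label{t:stab}
Any two entropy solutions $\bU^a$ and $\bU^b$ satisfy, for all $T,R>0$,
\[
\int_{-R}^{R}\bigl|r^a(T,x)-r^b(T,x)\bigr|\dd x\leq\int_{-R-\Lambda T}^{R+\Lambda T}\bigl|r^a_o(x)-r^b_o(x)\bigr|\dd x.
\]
The same holds with $v$ in place of $r$ if the right-hand side is multiplied by $e^{\ov/\vref}$.
\end{theorem}

On $\R^2$ we use the norm $\|(a,b)\|\doteq|a|+|b|$.
The total variation and the $\Lp\infty$-norm of an $\R^2$-valued function are the sums of those of its components.
For the $\Lp\infty$-norm this convention is not spelled out in \cite{CFR}, and it matters: Remark~\ref{r:norm} shows that \eqref{e:sup} below would be false for the supremum of $|s|+|w|$.

\begin{theorem}
\label{t:main}
Let $V$ and $c$ be as above.
\begin{enumerate}
\item
In $\calU$, system \eqref{e:sys} is strictly hyperbolic and of Temple type.
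\item
Let $\uc,\oV>0$ satisfy
\begin{equation}
\label{e:cV}
c\geq\uc,\qquad \oV\leq\uc\,g(\ur).
\end{equation}
If $\bU_o\in\Lloc(\R;\calU)$ and $\tbW(\bU_o,c)\in\BV(\R;[0,\oV]\times[\uw,0])$, then \eqref{e:sys} has exactly one entropy solution $\bU$.
Moreover, for some $L_\bU>0$, all $t\geq0$ and all $0\leq t_1<t_2$,
\begin{align}
\label{e:TV}
\TV\bigl(\tbW(\bU(t),c)\bigr)&\leq\TV\bigl(\tbW(\bU_o,c)\bigr),
\\
\label{e:Lip}
\int_\R\|\bU(t_2,x)-\bU(t_1,x)\|\dd x&\leq L_\bU\,(t_2-t_1),
\\
\label{e:sup}
\bigl\|\tbW(\bU(t),c)\bigr\|_{\Lp\infty(\R)}&\leq\bigl\|\tbW(\bU_o,c)\bigr\|_{\Lp\infty(\R)}.
\end{align}
In fact, \eqref{e:TV} and \eqref{e:sup} hold for $s$ and for $w$ separately.
\end{enumerate}
\end{theorem}

Claim~1 was checked in Section~\ref{s:prop}; claim~2 is the subject of Section~\ref{s:proof}.

\section{Proof of Theorem~\ref{t:stab}}
\label{s:stab}

For small $\eta>0$, choose a smooth $\theta_\eta\colon\R\to[0,1]$ that vanishes near every $\xi_i$, is monotone on each of the intervals $(\xi_i-\eta,\xi_i]$ and $[\xi_i,\xi_i+\eta)$, and equals $1$ elsewhere.
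Let $A,B\in\Lp\infty(\Dr)$, with $B(t)\in\BV(\R)$ for a.e.\ $t$, and let $\varphi\in\Cc(\Dr;\R)$.
The integral of $\theta_\eta'$ over these two intervals is $-1$ and $1$, so dominated convergence gives
\begin{multline}
\label{e:cut}
\lim_{\eta\to0}\iint_{\Dr}\bigl(A\,\partial_t(\theta_\eta\varphi)+B\,\partial_x(\theta_\eta\varphi)\bigr)\dd x\dd t
\\
=\iint_{\Dr}\left(A\,\partial_t\varphi+B\,\partial_x\varphi\right)\dd x\dd t
+\sum_{i=1}^{I_c}\int_0^{+\infty}[B(t)]_i\,\varphi(t,\xi_i)\dd t.
\end{multline}

\begin{lemma}
\label{l:RH}
Every entropy solution satisfies $[s(t)]_i=0$ for all $i$ and a.e.\ $t>0$.
\end{lemma}

\begin{proof}
Apply \eqref{e:cut} to $A=r\,\bP(w)$ and $B=s\,\bP(w)$.
Both double integrals vanish by \eqref{e:weak}, so the traces at $\xi_i$ satisfy $s_+\bP(w_+)=s_-\bP(w_-)$ for a.e.\ $t$.
If $w_+=w_-$, then $s_+=s_-$.
If not, then $s_+=s_-=0$ by \eqref{e:indep}.
\end{proof}

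From now on $A\doteq|r^a-r^b|$ and $B\doteq-|s^a-s^b|$.

\begin{proposition}
\label{p:Kato}
For every non-negative $\varphi\in\Cc(\Dr;\R)$ we have
\begin{equation}
\label{e:Kato}
\iint_{\Dr}\left(A\,\partial_t\varphi+B\,\partial_x\varphi\right)\dd x\dd t\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that the support of $\varphi$ avoids the lines $x=\xi_i$.
We double the variables as in \cite{Kruzhkov}.
Write $z=(t,x)$ and let $\delta_\varepsilon$ be a standard mollifier on $\R^2$.
Use $\varphi(z)\,\delta_\varepsilon(z-z')$ in \eqref{e:entro} twice: as a function of $z$ for $\bU^a$ with $k=r^b(z')$, and as a function of $z'$ for $\bU^b$ with $k=r^a(z)$.
For small $\varepsilon$ the last two terms of \eqref{e:entro} are absent, and $c$ takes the same value at $z$ and $z'$ on the support.
Integrate each inequality in the remaining variable and add.
The derivatives of $\delta_\varepsilon$ cancel, leaving
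\[
\int_{\Dr}\int_{\Dr}\Bigl(\bigl|r^a(z)-r^b(z')\bigr|\,\partial_t\varphi(z)-\bigl|s^a(z)-s^b(z')\bigr|\,\partial_x\varphi(z)\Bigr)\,\delta_\varepsilon(z-z')\dd z\dd z'\geq0.
\]
Translations are continuous in $\Lloc$, so \eqref{e:Kato} follows as $\varepsilon\to0$.

For a general $\varphi$, apply this to $\theta_\eta\varphi$ and use \eqref{e:cut}, in which $[B(t)]_i=0$ by Lemma~\ref{l:RH}.
\end{proof}

By mollification, \eqref{e:Kato} extends to the Lipschitz function $\varphi=\chi(t)\,\psi(|x|+\Lambda t)$, where $0\leq\chi\in\Cc((0,+\infty))$ and $\psi$ is smooth, non-increasing and zero near $+\infty$.
Since $|B|\leq\Lambda A$ by \eqref{e:Lambda}, the terms containing $\psi'$ add up to $\chi\,\psi'\,(\Lambda A+B\operatorname{sign}x)\leq0$.
Hence the continuous function
\[
t\mapsto\int_\R A(t,x)\,\psi(|x|+\Lambda t)\dd x
\]
is non-increasing on $[0,+\infty)$.
Comparing $t=T$ with $t=0$, and letting $\psi$ decrease to the indicator function of $(-\infty,R+\Lambda T]$, we get the estimate for $r$.
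The one for $v$ follows from $\ur\,|v^a-v^b|\leq\vref\,|r^a-r^b|\leq|v^a-v^b|$.
\qed

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

We take $s_o$ and $w_o$ right-continuous and set $M\doteq\|s_o\|_{\Lp\infty(\R)}\leq\oV$.
Since $g^{-1}$ is Lipschitz and $1/c\in\BV$, the function $r_o=g^{-1}(s_o/c)$ is in $\BV$, and so is $\bU_o$.
We construct $r$ first and $w$ afterwards.

\subsection{Approximate solution}

Fix $h>0$, and let $\mu\doteq1/\Lambda$, $\tau\doteq\mu\,h$ and $c_j\doteq c(jh)$.
For $j\in\Z$ and $n\geq0$ define
\begin{align}
\label{e:scheme}
&r_j^0\doteq r_o(jh),&
&s_j^n\doteq c_j\,g(r_j^n),&
&r_j^{n+1}\doteq r_j^n+\mu\left(s_j^n-s_{j+1}^n\right).
\end{align}
By \eqref{e:Lambda} we have
\begin{equation}
\label{e:CFL}
-1\leq\mu\,c_j\,g'<0\quad\hbox{on }J.
\end{equation}

\begin{lemma}
\label{l:between}
For all $j$ and $n$ we have $r_j^n\in J$ and $s_j^n\in[0,M]$, and $s_j^{n+1}$ lies between $s_j^n$ and $s_{j+1}^n$.
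Moreover
\begin{equation}
\label{e:TVD}
\sum_{j}\bigl|s_{j+1}^n-s_j^n\bigr|\leq\TV(s_o).
\end{equation}
\end{lemma}

\begin{proof}
The two inclusions and \eqref{e:TVD} hold for $n=0$, because $s_j^0=s_o(jh)$.
Assume them at step $n$.
By \eqref{e:cV} we have $0\leq s_{j+1}^n\leq c_j\,g(\ur)$, so $s_{j+1}^n=c_j\,g(r_*)$ for some $r_*\in J$.
By \eqref{e:CFL} and the mean value theorem,
\[
r_j^{n+1}-r_j^n=\mu\,c_j\left(g(r_j^n)-g(r_*)\right)=\vartheta\,(r_*-r_j^n)\qquad\hbox{for some }\vartheta\in[0,1].
\]
Thus $r_j^{n+1}$ lies between $r_j^n$ and $r_*$, and in particular in $J$.
As $c_j\,g$ is monotone, $s_j^{n+1}$ lies between $s_j^n$ and $s_{j+1}^n$, and in particular in $[0,M]$.
Finally, inserting $s_j^n$ between $s_{j-1}^{n+1}$ and $s_j^{n+1}$ and shifting an index, we find
\[
\sum_j\bigl|s_j^{n+1}-s_{j-1}^{n+1}\bigr|
\leq\sum_j\Bigl(\bigl|s_j^{n+1}-s_j^n\bigr|+\bigl|s_{j+1}^n-s_j^{n+1}\bigr|\Bigr)
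=\sum_j\bigl|s_{j+1}^n-s_j^n\bigr|.\qedhere
\]
\end{proof}

\subsection{Convergence}

Let $r^h$, $s^h$, $c^h$ take the values $r_j^n$, $s_j^n$, $c_j$ on $[n\tau,(n+1)\tau)\times[jh,(j+1)h)$.
By \eqref{e:TVD}, the total variation of $r^h(t)=g^{-1}(s^h(t)/c^h)$ is bounded uniformly in $h$ and $t$.
By \eqref{e:scheme} and \eqref{e:TVD},
\[
\bigl\|r^h(t_2)-r^h(t_1)\bigr\|_{\Lp1(\R)}\leq\left(|t_2-t_1|+\tau\right)\TV(s_o).
\]
Helly's theorem and a diagonal argument give a sequence $h\to0$ along which $r^h(t)$ converges in $\Lloc(\R)$ for every rational $t\geq0$.
By the last estimate it then converges for every $t\geq0$, and the limit satisfies
\[
r\in\Lp\infty((0,+\infty);\BV(\R;J))\cap\Ck0([0,+\infty);\Lloc(\R;J)).
\]
Since $r^h(0)\to r_o$ and $c^h\to c$ outside a countable set, we have $r(0)=r_o$ and $s^h(t)\to s(t)\doteq c\,g(r(t))$ in $\Lloc(\R)$.
By dominated convergence, $r^h\to r$ and $s^h\to s$ in $\Lloc(\D)$ as well.
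Lemma~\ref{l:between} and the lower semicontinuity of the total variation yield, for all $t\geq0$,
\begin{align}
\label{e:sbounds}
&0\leq s(t)\leq\|s_o\|_{\Lp\infty(\R)},&
&\TV(s(t))\leq\TV(s_o).
\end{align}

\subsection{Consistency}

\begin{proposition}
\label{p:scalar}
The limit satisfies \eqref{e:entro}, and $\partial_tr+\partial_xs=0$ in the sense of distributions on $\Dr$.
\end{proposition}

\begin{proof}
If a sequence converges in $\Lloc(\Dr)$, then its difference quotients with vanishing step converge, as distributions, to the corresponding derivative of the limit; to see this, move the quotient onto the test function.
Hence \eqref{e:scheme}, divided by $\tau$, gives $\partial_tr+\partial_xs=0$.

Fix $k\in J$, let $Q_j^n\doteq c_j\,|g(r_j^n)-g(k)|$, and write \eqref{e:scheme} as
\[
r_j^{n+1}-k=\Bigl\{r_j^n-k+\mu\,c_j\bigl(g(r_j^n)-g(k)\bigr)\Bigr\}
-\mu\,c_{j+1}\bigl(g(r_{j+1}^n)-g(k)\bigr)-\mu\,(c_{j+1}-c_j)\,g(k).
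\]
By \eqref{e:CFL}, the term in braces has modulus $|r_j^n-k|-\mu\,Q_j^n$.
The triangle inequality therefore gives
\[
\frac{|r_j^{n+1}-k|-|r_j^n-k|}{\tau}-\frac{Q_{j+1}^n-Q_j^n}{h}\leq g(k)\,\frac{|c_{j+1}-c_j|}{h}.
\]
For small $h$, the difference $c_{j+1}-c_j$ equals $[c]_i$ if $\xi_i\in(jh,(j+1)h]$, and is zero if this interval contains no jump of $c$.
In the limit we obtain
\[
\partial_t|r-k|-\partial_x\bigl(c\,|g(r)-g(k)|\bigr)\leq g(k)\sum_{i=1}^{I_c}\bigl|[c]_i\bigr|\,\delta_{x=\xi_i}\qquad\hbox{on }\Dr.
\]
Since $r$ is continuous in time and $r(0)=r_o$, this is \eqref{e:entro}.
\end{proof}

\subsection{Construction of \texorpdfstring{$w$}{w}}

The functions $r$ and $s$ are bounded and $\partial_tr+\partial_xs=0$ on a half-plane.
Hence there is a Lipschitz function $H\colon\D\to\R$ with
\begin{align*}
&\partial_xH=r,&
&\partial_tH=-s,&
&H(0,0)=0.
\end{align*}
By continuity in time, $\partial_xH(t,\cdot\,)=r(t)\geq\ur$ for every $t\geq0$.
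So each $H(t,\cdot\,)$ is an increasing bijection of $\R$, and $\Psi(t,x)\doteq(t,H(t,x))$ is a bi-Lipschitz bijection of $\D$.
Define $Y\colon\D\to\R$ by
\[
H\bigl(0,Y(t,x)\bigr)=H(t,x).
\]
Then $Y$ is continuous, and each $Y(t,\cdot\,)$ is an increasing bi-Lipschitz bijection of $\R$.

\begin{lemma}
\label{l:transport}
Let $\bZ\in\Lp\infty(\D;\R^2)$ and $\bZ_o\in\Lp\infty(\R;\R^2)$.
The identity
\begin{equation}
\label{e:linear}
\iint_{\D}\left(r\,\partial_t\varphi+s\,\partial_x\varphi\right)\bZ\dd x\dd t+\int_\R r_o\,\bZ_o\,\varphi(0,x)\dd x=\mathbf{0}
\end{equation}
holds for all $\varphi\in\Cc(\D;\R)$ if and only if $\bZ=\bZ_o\circ Y$ almost everywhere.
\end{lemma}

\begin{proof}
By mollification, it is equivalent to require \eqref{e:linear} for all Lipschitz $\varphi$ with compact support in $\D$.
These are exactly the functions $\varphi=\psi\circ\Psi$ with $\psi=\psi(t,y)$ of the same kind.
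Bi-Lipschitz maps preserve null sets, so the chain rule holds almost everywhere and gives
\[
r\,\partial_t\varphi+s\,\partial_x\varphi
=r\,(\partial_t\psi)\circ\Psi+\left(r\,\partial_tH+s\,\partial_xH\right)(\partial_y\psi)\circ\Psi
=r\,(\partial_t\psi)\circ\Psi.
\]
Write $\bZ=\hat\bZ\circ\Psi$ and $\bZ_o=\hat\bZ_o\circ H(0,\cdot\,)$.
Substitute $y=H(t,x)$, ${\rm d}y=r\dd x$, and use $\psi(0,y)=-\int_0^{+\infty}\partial_t\psi\dd t$.
Then \eqref{e:linear} becomes
\[
\iint_{\D}\bigl(\hat\bZ(t,y)-\hat\bZ_o(y)\bigr)\,\partial_t\psi\dd y\dd t=\mathbf{0}.
\]
Every $\zeta\in\Cc(\Dr;\R)$ is of the form $\partial_t\psi$, with $\psi(t,y)=-\int_t^{+\infty}\zeta(t',y)\dd t'$.
So the last identity holds for all $\psi$ if and only if $\hat\bZ(t,y)=\hat\bZ_o(y)$ a.e., that is, $\bZ=\bZ_o\circ Y$ a.e.
\end{proof}

We now set
\begin{align*}
&w\doteq w_o\circ Y,&
&\bU\doteq r\,\bP(w).
\end{align*}
As $w(t)$ is an increasing reparametrisation of $w_o$, it takes values in $[\uw,0]$ and
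\begin{align}
\label{e:wbounds}
&\|w(t)\|_{\Lp\infty(\R)}=\|w_o\|_{\Lp\infty(\R)},&
&\TV(w(t))=\TV(w_o).
\end{align}
The function $w_o$ has at most countably many discontinuities.
Hence, for each $t\geq0$, we have $w(t',x)\to w(t,x)$ as $t'\to t$ for all but countably many $x$, and $w$ is continuous in time with values in $\Lloc$.
It follows that $\bU$ takes values in $\calU$ and has the regularity required in Definition~\ref{d:sol}.
It satisfies \eqref{e:weak} by Lemma~\ref{l:transport} with $\bZ=\bP(w)$, and \eqref{e:entro} by Proposition~\ref{p:scalar}.
Thus $\bU$ is an entropy solution.

Estimates \eqref{e:TV} and \eqref{e:sup} are contained in \eqref{e:sbounds} and \eqref{e:wbounds}.
These also show that $\TV\bigl(s(t)\,\bP(w(t))\bigr)\leq L_\bU$ for some $L_\bU>0$ independent of $t$.
By \eqref{e:weak} and the continuity in time, every $\boldsymbol\zeta\in\Cc(\R;[-1,1]^2)$ then satisfies
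\[
\int_\R\bigl(\bU(t_2)-\bU(t_1)\bigr)\cdot\boldsymbol\zeta\dd x
=\int_{t_1}^{t_2}\!\!\int_\R s\,\bP(w)\cdot\boldsymbol\zeta'\dd x\dd t\leq L_\bU\,(t_2-t_1).
\]
Taking the supremum over $\boldsymbol\zeta$ gives \eqref{e:Lip}.

\subsection{Uniqueness}

Let $\bU^*=r^*\,\bP(w^*)$ be any entropy solution with datum $\bU_o$.
By Theorem~\ref{t:stab} we have $r^*=r$, and hence $s^*=s$.
Then \eqref{e:weak} for $\bU^*$ is \eqref{e:linear} with $\bZ=\bP(w^*)$ and $\bZ_o=\bP(w_o)$.
Lemma~\ref{l:transport} gives $\bP(w^*)=\bP(w_o)\circ Y=\bP(w)$, so $\bU^*=\bU$, and Theorem~\ref{t:main} is proved.
\qed

\begin{remark}
The last condition in \eqref{e:V} was used only for genuine non-linearity and to compute $\Lambda$.
Without it, Theorem~\ref{t:stab} and claim~2 of Theorem~\ref{t:main} hold, with the same proofs, for $\Lambda\doteq\max c\cdot\max_J|g'|$.
\end{remark}

\begin{remark}
\label{r:norm}
The supremum of $|s|+|w|$ can increase, so \eqref{e:sup} has to be read componentwise.
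Let $(s_o,w_o)$ equal $(0,\uw)$ for $x<0$ and $(\oV,0)$ for $x\geq0$.
By Lemma~\ref{l:between} we have $s_j^n=\oV$ for all $j\geq0$, hence $s=\oV$ for $x>0$.
If $0<x<\oV t$, then $H(t,x)=H(0,x)-\oV t\leq x-\oV t<0$, so that $Y(t,x)<0$ and $w(t,x)=\uw$.
In this sector $|s|+|w|=\oV+|\uw|$, whereas $|s_o|+|w_o|\leq\max\{\oV,|\uw|\}$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{ABD}
L.~Ambrosio, F.~Bouchut, and C.~De~Lellis.
Well-posedness for a class of hyperbolic systems of conservation laws in several space dimensions.
{\em Comm. Partial Differential Equations}, 29:1635--1651, 2004.

\bibitem{ACFS}
L.~Ambrosio, G.~Crippa, A.~Figalli, and L.~V. Spinolo.
Some new well-posedness results for continuity and transport equations, and applications to the chromatography system.
{\em SIAM J. Math. Anal.}, 41:1890--1920, 2009.

\bibitem{AudussePerthame}
E.~Audusse and B.~Perthame.
Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies.
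{\em Proc. Roy. Soc. Edinburgh Sect. A}, 135:253--265, 2005.

\bibitem{AwRascle}
A.~Aw and M.~Rascle.
Resurrection of ``second order'' models of traffic flow.
{\em SIAM J. Appl. Math.}, 60:916--938, 2000.

\bibitem{BadwaikRuf}
J.~Badwaik and A.~M. Ruf.
Convergence rates of monotone schemes for conservation laws with discontinuous flux.
{\em SIAM J. Numer. Anal.}, 58:607--629, 2020.

\bibitem{BaitiJenssen}
P.~Baiti and H.~K. Jenssen.
Well-posedness for a class of $2\times2$ conservation laws with $L^\infty$ data.
{\em J. Differential Equations}, 140:161--185, 1997.

\bibitem{CFPR}
F.~A. Chiarello, S.~Fagioli, B.~Polizzi, and M.~D. Rosini.
On a $2\times2$ system of conservation laws with discontinuous flux.
arXiv:2610.01858, 2026.

\bibitem{CFR}
F.~A. Chiarello, S.~Fagioli, and M.~D. Rosini.
Existence and uniqueness result for a $2\times2$ system of conservation laws with discontinuous flux and application to vehicular traffic.
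arXiv:2411.12531.

\bibitem{CGM}
R.~M. Colombo, G.~Guerra, and F.~Marcellini.
Existence and uniqueness of solutions through micro-macro limits in general traffic models.
arXiv:2612.13121, 2026.

\bibitem{CrandallMajda}
M.~G. Crandall and A.~Majda.
Monotone difference approximations for scalar conservation laws.
{\em Math. Comp.}, 34:1--21, 1980.

\bibitem{Freistuhler}
H.~Freist\"uhler.
On the Cauchy problem for a class of hyperbolic systems of conservation laws.
{\em J. Differential Equations}, 112:170--178, 1994.

\bibitem{GJT}
S.~S. Ghoshal, A.~Jana, and J.~D. Towers.
Convergence of a Godunov scheme to an Audusse-Perthame adapted entropy solution for conservation laws with BV spatial flux.
{\em Numer. Math.}, 146:629--659, 2020.

\bibitem{Gusev}
N.~A. Gusev.
On the one-dimensional continuity equation with a nearly incompressible vector field.
{\em Commun. Pure Appl. Anal.}, 18:559--568, 2019.

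\bibitem{Harten}
A.~Harten.
High resolution schemes for hyperbolic conservation laws.
{\em J. Comput. Phys.}, 49:357--393, 1983.

\bibitem{KoleyRisebro}
U.~Koley and N.~H. Risebro.
Finite difference schemes for the symmetric Keyfitz-Kranzer system.
arXiv:1209.2000, 2012.

\bibitem{Kruzhkov}
S.~N. Kruzhkov.
First order quasilinear equations in several independent variables.
{\em Math. USSR-Sb.}, 10:217--243, 1970.

\bibitem{Panov2000}
E.~Yu. Panov.
On the theory of generalized entropy solutions of the Cauchy problem for a class of non-strictly hyperbolic systems of conservation laws.
{\em Sb. Math.}, 191:121--150, 2000.

\bibitem{Panov2008}
E.~Yu. Panov.
Generalized solutions of the Cauchy problem for a transport equation with discontinuous coefficients.
In {\em Instability in Models Connected with Fluid Flows II}, pages 23--84. Springer, 2008.

\bibitem{Sylla}
A.~Sylla.
Scalar approach to ARZ-type systems of conservation laws.
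arXiv:2510.02536, 2025.

\bibitem{Temple}
B.~Temple.
Systems of conservation laws with invariant submanifolds.
{\em Trans. Amer. Math. Soc.}, 280:781--795, 1983.

\bibitem{Towers}
J.~D. Towers.
Convergence of a difference scheme for conservation laws with a discontinuous flux.
{\em SIAM J. Numer. Anal.}, 38:681--698, 2000.

\bibitem{Wagner}
D.~H. Wagner.
Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions.
{\em J. Differential Equations}, 68:118--136, 1987.

\bibitem{Zhang}
H.~M. Zhang.
A non-equilibrium traffic model devoid of gas-like behavior.
{\em Transp. Res. Part B}, 36:275--290, 2002.

\end{thebibliography}

\end{document}
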